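# A short proof of the Pak–Panova–Yeliussizov theorem on the largest Kronecker and Littlewood–Richardson coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pak, Panova and Yeliussizov related nearly maximal Kronecker and Littlewood–Richardson (LR) coefficients to partitions of nearly maximal dimension. We give a short, elementary proof of their main theorem. Its hardest part, that a large LR coefficient forces large dimensions, becomes one application of Jensen's inequality. One clause of the theorem is false as printed. We prove that clause, with a better error term, in every case where it is true. As a supplement, we prove the sharp converse: the partitions in a nearly maximal LR coefficient are Plancherel.

## 1. Introduction

Let $f^\lambda$ be the degree of the irreducible character $\chi^\lambda$ of $S_n$. We normalize dimensions, Kronecker coefficients and LR coefficients by

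$$
F_\lambda=\frac{f^\lambda}{\sqrt{|\lambda|!}},\qquad
G_{\lambda\mu\nu}=\frac{g(\lambda,\mu,\nu)}{\sqrt{n!}},\qquad
C^\lambda_{\mu\nu}=\frac{c^\lambda_{\mu\nu}}{\binom nk^{1/2}} .
$$

In $G$, all three partitions have size $n$. In $C$, we have $\lambda\vdash n$, $\mu\vdash k$ and $\nu\vdash n-k$. All these numbers lie in $[0,1]$ (see §2), so only lower bounds are at issue.

Asymptotic statements concern sequences indexed by $n$, and we suppress the index. A quantity is **large** if it is at least $e^{-O(\sqrt n)}$. A partition $\lambda$ of size proportional to $n$ is **Plancherel** if $F_\lambda$ is large.

Stanley found the largest Kronecker and LR coefficients up to a factor $e^{O(\sqrt n)}$ and asked which partitions attain them. The answer of Pak, Panova and Yeliussizov consists of Theorems 1.4–1.7 of [PPY], which we collect in one statement.

**Theorem 1.** *Fix $0<\theta<1$.*

**(a)** [PPY, 1.4] *If $G_{\lambda\mu\nu}$ is large, then $\lambda,\mu,\nu$ are Plancherel. If $\lambda,\mu\vdash n$ are Plancherel, then $G_{\lambda\mu\nu}$ is large for some Plancherel $\nu$.*

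**(b)** [PPY, 1.5] *For all $n>k\ge1$, we have $e^{-8\sqrt n}\le\max_{\lambda,\mu,\nu}C^\lambda_{\mu\nu}\le1$.*

**(c)** [PPY, 1.6(i),(ii)] *Let $k=\lfloor\theta n\rfloor$. If $\lambda$ is Plancherel, then $C^\lambda_{\mu\nu}$ is large for some Plancherel $\mu,\nu$. If $\mu,\nu$ are Plancherel, then $C^\lambda_{\mu\nu}$ is large for some Plancherel $\lambda$.*

**(d)** [PPY, 1.7] *Let $k=\lfloor n/2\rfloor$. If $C^\lambda_{\mu\nu}\ge e^{-O(n/\log n)}$, then $F_\lambda,F_\mu,F_\nu\ge e^{-O(n)}$.*

**(e)** [PPY, 1.6(iii), corrected and sharpened] *Let $k=\lfloor\theta n\rfloor$. If $\lambda,\mu$ are Plancherel and $\mu\subseteq\lambda$, then some $\nu$ satisfies $F_\nu,\ C^\lambda_{\mu\nu}\ge e^{-O(\sqrt n\log n)}$.*

In [PPY], part (e) has the weaker error term $O(n^{2/3}\log n)$ and a misprint, $\sqrt{n!}$ for $\sqrt{(n-k)!}$. It also omits the hypothesis $\mu\subseteq\lambda$. Without that hypothesis the statement is false, as we show in §5. The conclusion forces $c^\lambda_{\mu\nu}>0$ and hence $\mu\subseteq\lambda$, so (e) covers every case in which the original claim holds.

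### Previous proofs and what is new

**Part (d) is the main simplification.** The proof in [PPY, §5] derives a fourfold LR identity from the skew Cauchy identity and turns it into a recursive inequality. It then iterates over a binary tree of depth $\log_2 n$ and sums the errors level by level.

The strongest previous result is due to Slonim [S, Theorem 1.4]. If $k,n-k\ge\varepsilon n$ and $C^\lambda_{\mu\nu}=e^{-\delta}$, then

$$
\log\frac1{F_\lambda F_\mu F_\nu}=O_\varepsilon(1+\delta\log n). \tag{1}
$$

His argument, outlined in [S, §1.5], treats the squared character as a probability measure and splits it by support size. It then uses Mackey's formula and a concentration estimate for overlaps.

We use the same measure, but a single application of Jensen's inequality proves (d). No recursion, splitting, Mackey formula or concentration estimate is needed. A few more lines recover (1) in §6.1.

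**Part (e)** is argued in [PPY] from a quantitative limit shape theorem. Our proof uses only the hook length formula and convexity.

**Parts (a)–(c)** were already easy in [PPY], and the largest-term idea is theirs. We merge the proofs into one argument and drop the character computation used for (b).

**The sharp converse.** Theorem 2 in §6 removes the factor $\log n$ from (1) when $\delta=O(\sqrt n)$. This gives the exact LR analogue of the first half of (a), and it proves the conjecture in [PPY, §7.6]. The proof of Theorem 1, in §§2–4, does not depend on it.

### Standard facts used

We use character orthogonality, Frobenius reciprocity, the bound $p(n)\le e^{3\sqrt n}$ on the number of partitions, and the identity

$$
\sum_{\sigma\in S_n}x^{\operatorname{cyc}(\sigma)}=x(x+1)\cdots(x+n-1),
$$

where $\operatorname{cyc}$ counts cycles. In §§4–5 we also use the hook length formula, Pieri's rule, and the formula $f^{\lambda/\mu}=\sum_\nu c^\lambda_{\mu\nu}f^\nu$ for the number of standard skew tableaux; see [EC2, Chapter 7]. No result of [PPY] or [S] is used.

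## 2. Proof of (a), (b) and (c)

We have $\sum_{\lambda\vdash n}F_\lambda^2=1$. Taking the dimension of a tensor product, a restriction and an induced module gives

$$
F_\lambda F_\mu=\sum_\nu G_{\lambda\mu\nu}F_\nu,\qquad
F_\lambda=\sum_{\mu,\nu}C^\lambda_{\mu\nu}F_\mu F_\nu,\qquad
F_\mu F_\nu=\sum_\lambda C^\lambda_{\mu\nu}F_\lambda. \tag{2}
$$

Keep one term in each sum. The first identity and the symmetry of $G=G_{\lambda\mu\nu}$ give $GF_\nu\le F_\lambda F_\mu$ and $GF_\mu\le F_\lambda F_\nu$. Multiplying these gives $G\le F_\lambda\le1$. By symmetry, this proves the first half of (a).

For $C=C^\lambda_{\mu\nu}$, the other two identities give

$$
CF_\mu F_\nu\le F_\lambda,\qquad CF_\lambda\le F_\mu F_\nu. \tag{3}
$$

Multiplying these gives $C\le1$.

Thus each sum in (2) has at most $p(n)^2$ terms, and each term is a product of numbers in $[0,1]$. Any such sum obeys the following rule.

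> **Largest-term rule.** If the sum equals $w$, then every factor of its largest term is at least $we^{-6\sqrt n}$.

Applied to the three identities (2), the rule gives the second half of (a) and the two halves of (c). For the lower bound in (b), apply it to the middle identity, with $\lambda$ chosen so that $F_\lambda\ge p(n)^{-1/2}$. ∎

## 3. Proof of (d)

By orthogonality, $\chi^\lambda(\sigma)^2/n!$ is a probability measure on $S_n$. Write $\mathbb E$ for its expectation. Every point has mass at most $(f^\lambda)^2/n!$.

Let $H\cong S_k\times S_{n-k}$ be the stabilizer of a $k$-subset of $\{1,\dots,n\}$. Since $c=c^\lambda_{\mu\nu}$ is a multiplicity in $\chi^\lambda|_H$, we have $c^2\le|H|^{-1}\sum_{\sigma\in H}\chi^\lambda(\sigma)^2$. Averaging over all $k$-subsets gives

$$
c^2\le\mathbb E\,N(\sigma), \tag{4}
$$

where $N(\sigma)$ is the number of $\sigma$-invariant $k$-subsets.

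An invariant subset is a union of cycles, so $N(\sigma)\le2^{\operatorname{cyc}(\sigma)}$. For $n\ge2$, Jensen's inequality with exponent $\log_2n$ now gives

$$
c^{\,2\log_2n}\le\mathbb E\,n^{\operatorname{cyc}(\sigma)}
\le\frac{(f^\lambda)^2}{n!}\sum_{\sigma}n^{\operatorname{cyc}(\sigma)}
=(f^\lambda)^2\binom{2n-1}{n}\le4^n(f^\lambda)^2 .
$$

That is,

$$
\boxed{\,f^\lambda\ge2^{-n}\,(c^\lambda_{\mu\nu})^{\log_2n}\,}.
$$

The hypothesis of (d) says that $c\ge2^{n/2}e^{-O(n/\log n)}$. Hence $f^\lambda\ge n^{n/2}e^{-O(n)}$, so $F_\lambda\ge e^{-O(n)}$. By (3), both $F_\mu$ and $F_\nu$ are at least $C^\lambda_{\mu\nu}F_\lambda\ge e^{-O(n)}$. ∎

## 4. Proof of (e)

We grow $\mu$ at random and show that, with large probability, it ends within $O(\sqrt n)$ cells of $\lambda$.

Let $\Pi(\alpha)=|\alpha|!/f^\alpha$ be the product of the hook lengths of $\alpha$. The *Plancherel growth process* is the Markov chain that adds a cell $x$ to $\alpha$ with probability

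$$
P(\alpha,\alpha+x)=\Pi(\alpha)/\Pi(\alpha+x).
$$

These probabilities sum to $1$ by Pieri's rule. Write $X_j$ for the state of size $j$, and $\mathbb E_\alpha$ for expectation when the chain starts at $\alpha$. From $\alpha$, the chain visits $\rho$ with probability $f^{\rho/\alpha}\Pi(\alpha)/\Pi(\rho)$. For $\alpha=\varnothing$ this probability is $F_\rho^2$.

For $|\alpha|\le n$, put

$$
u(\alpha)=\mathbb E_\alpha\,2^{-|X_n\setminus\lambda|}\in(0,1].
$$

Then $u(X_j)$ is a martingale, and $u(\varnothing)\ge F_\lambda^2$.

The hook inequality in Step 1 is known; see [B, §6]. Steps 2 and 3 are discrete analogues of the semigroup proofs of reverse log-Sobolev and Harnack inequalities [BGL, Chapter 5].

**Step 1: a coupling.** Let $x\ne y$ be addable cells of $\alpha$. Exactly one hook of $\alpha$ is lengthened by both. If its length is $h$, then

$$
\frac{P(\alpha+x,\alpha+x+y)}{P(\alpha,\alpha+y)}
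=\frac{\Pi(\alpha+x)\Pi(\alpha+y)}{\Pi(\alpha)\Pi(\alpha+x+y)}
=\frac{(h+1)^2}{h(h+2)}>1 .
$$

Let $\beta,\beta'$ be independent steps from $\alpha$. If $\beta\ne\beta'$, put $\gamma=\beta\cup\beta'$. Given $\beta$, this assigns each $\gamma$ probability at most $P(\beta,\gamma)$, by the inequality above. On the remaining event $\beta=\beta'$, choose $\gamma$ so as to supply the missing probabilities.

The construction is symmetric in $\beta$ and $\beta'$. So both $(\beta,\gamma)$ and $(\beta',\gamma)$ are distributed as the first two steps from $\alpha$. For $|\alpha|\le n-2$, this fact and the independence of $\beta,\beta'$ give

$$
\bigl(u(\alpha),u(\beta)\bigr)=\mathbb E\bigl[\bigl(u(\beta'),u(\gamma)\bigr)\bigm|\beta\bigr]. \tag{5}
$$

**Step 2: one step changes $u$ little.** Fix $\alpha\vdash j<n$ and put $R=u(X_{j+1})/u(\alpha)$, so that $\mathbb E_\alpha R=1$. We claim that

$$
R\ge\frac12,\qquad \mathbb E_\alpha[R\log R]\le\frac{\log(1/u(\alpha))}{n-j}. \tag{6}
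$$

For $j=n-1$, the first bound holds because $u(\alpha)\le2^{-|\alpha\setminus\lambda|}\le2u(X_n)$. For smaller $j$, it follows from (5) by downward induction.

For the second bound, set

$$
E_i=\mathbb E_\alpha\Bigl[u(X_{i+1})\log\frac{u(X_{i+1})}{u(X_i)}\Bigr],\qquad j\le i<n.
$$

The function $(a,b)\mapsto b\log(b/a)$ is convex. Applying (5) at the state $X_i$ therefore gives $E_i\le E_{i+1}$. By the martingale property, the sum of the $E_i$ telescopes:

$$
(n-j)E_j\le\sum_{i=j}^{n-1}E_i=\mathbb E_\alpha[u(X_n)\log u(X_n)]-u(\alpha)\log u(\alpha)\le-u(\alpha)\log u(\alpha).
$$

Since $E_j=u(\alpha)\,\mathbb E_\alpha[R\log R]$, this proves (6).

**Step 3: $u(\mu)$ is large.** For $t\ge\frac12$ we have

$$
1/t\le1+8t\log t-9(t-1).
$$

Indeed, the right side minus the left side has a double zero at $t=1$, and its second derivative is $8/t-2/t^3\ge0$. So (6) gives

$$
\mathbb E_\alpha R^{-1}\le1+8\,\mathbb E_\alpha[R\log R]\le u(\alpha)^{-8/(n-j)}.
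$$

Put $r=1+8/(n-k)$. For $j<k$ and $0<q\le1$, Jensen's inequality gives

$$
\mathbb E_\alpha\,u(X_{j+1})^{-q}\le u(\alpha)^{-q}\bigl(\mathbb E_\alpha R^{-1}\bigr)^q\le u(\alpha)^{-qr}.
$$

Use this with $q=r^{-j-1}$ for $j=k-1,\dots,0$, and write $A=r^k\le e^{8\theta/(1-\theta)}$. We obtain

$$
F_\mu^2\,u(\mu)^{-1/A}\le\mathbb E_\varnothing\,u(X_k)^{-1/A}\le u(\varnothing)^{-1}\le F_\lambda^{-2}.
$$

Hence $u(\mu)\ge(F_\lambda F_\mu)^{2A}$, which is large.

**Step 4: moving the endpoint to $\lambda$.** For $\rho\vdash n$, put

$$
F_{\rho/\mu}=f^{\rho/\mu}\sqrt{k!/n!}=\sum_\nu C^\rho_{\mu\nu}F_\nu .
$$

The definition of $u(\mu)$ then reads

$$
F_\mu\,u(\mu)=\sum_{\rho,\nu}2^{-|\rho\setminus\lambda|}\,F_\rho\,C^\rho_{\mu\nu}\,F_\nu .
$$

By the largest-term rule, there is $\rho\supseteq\mu$ such that $F_{\rho/\mu}$ is large and $d=|\rho\setminus\lambda|=O(\sqrt n)$.

Now use $\mu\subseteq\lambda$. A standard tableau of shape $\rho/\mu$ is determined by its $d$ entries outside $\lambda$ and the relative order of its other entries. That order is a standard tableau of shape $(\rho\cap\lambda)/\mu$, and every such tableau extends to one of shape $\lambda/\mu$. Thus $f^{\rho/\mu}\le n^df^{\lambda/\mu}$, and

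$$
\sum_\nu C^\lambda_{\mu\nu}F_\nu=F_{\lambda/\mu}\ge n^{-d}F_{\rho/\mu}\ge e^{-O(\sqrt n\log n)}.
$$

The largest-term rule gives the required $\nu$. This completes the proof of Theorem 1. ∎

## 5. Containment cannot be omitted from (e)

**Proposition.** *Let $k=\lfloor\theta n\rfloor$. For every Plancherel $\lambda\vdash n$ there is a Plancherel $\mu\vdash k$ with $\mu_1>\lambda_1$ for all sufficiently large $n$. For these $n$, we have $c^\lambda_{\mu\nu}=0$ for every $\nu$.*

Slonim [S, Theorem 1.5] obtains vanishing LR coefficients by putting a long row in $\lambda$. We put it in $\mu$.

*Proof.* Let $m=\lambda_1$. Choosing the entries of the first row of a tableau shows that $f^\lambda\le\binom nm\sqrt{(n-m)!}$. Hence $F_\lambda\le(e\sqrt n/m)^m$, which forces $m=O(\sqrt n)$.

Put $L=m+1$ and choose a Plancherel $\beta\vdash k-L$. By Pieri's rule, $\binom kLf^\beta$ is a sum of $f^\mu$ over distinct partitions $\mu\vdash k$, all with $\mu_1\ge L$. Summing over these partitions gives

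$$
\sum_\mu F_\mu=F_\beta\sqrt{\tbinom kL/L!}\ \ge\ F_\beta\,(\sqrt k/L)^L\ \ge\ e^{-O(\sqrt n)}.
$$

The largest term gives the required $\mu$. ∎

The argument in [PPY, §6.3] assumes that every row of a Plancherel partition lies within $O(n^{1/6})$ of the limit shape. The construction above shows that this can fail for the first row.

## 6. Supplement: the sharp converse

Fix $0<\varepsilon\le\frac12$. Throughout this section, $k,n-k\ge\varepsilon n$ and $C=C^\lambda_{\mu\nu}=e^{-\delta}>0$.

**Theorem 2.** *We have*

$$
\log\frac1{F_\lambda F_\mu F_\nu}=O_\varepsilon\Bigl((1+\delta)\log\bigl(2+\delta/\sqrt n\bigr)\Bigr).
$$

*In particular, if $C^\lambda_{\mu\nu}$ is large, then $\lambda,\mu,\nu$ are all Plancherel.*

### 6.1. Slonim's bound

Let $s(\sigma)$ be the size of the support of $\sigma$, that is, the number of points it moves. Put $\eta=\varepsilon^3/8$. We claim that

$$
N(\sigma)\le\binom nk e^{-\eta s(\sigma)}.
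$$

There are at least $s(\sigma)/3$ disjoint pairs $\{x,\sigma(x)\}$ with $x\neq\sigma(x)$. Keep $\lceil\varepsilon s(\sigma)/4\rceil$ of them, and reveal a uniformly random $k$-subset on these pairs in turn. Before each pair, fewer than $\varepsilon n/2$ points have been revealed. So the subset splits that pair with conditional probability at least $2(\varepsilon/2)^2$. An invariant subset splits no pair, and the claim follows.

With $\mathbb E$ as in §3, inequality (4) now gives

$$
C^2\le\mathbb E\,e^{-\eta s(\sigma)}. \tag{7}
$$

At most $n^s$ permutations move exactly $s$ points. Jensen's inequality with exponent $m=\eta^{-1}\log(2n)$ therefore gives

$$
C^{2m}\le F_\lambda^2\sum_\sigma(2n)^{-s(\sigma)}\le2F_\lambda^2 .
$$

Together with (3), this proves (1).

### 6.2. A convolution inequality

To remove the logarithm we use an estimate modelled on Haagerup's inequality for free groups [H]. For real functions on $S_n$, write $\|\phi\|^2=\sum_\sigma\phi(\sigma)^2$ and $(\phi*\psi)(\sigma)=\sum_{ab=\sigma}\phi(a)\psi(b)$.

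**Lemma.** *Let $\phi$ be a class function supported on permutations that move exactly $s$ points. Then*

$$
\|\phi*\phi\|\le K_s\|\phi\|^2,\qquad\text{where }K_s=\bigl(27(1+s/\sqrt n)\bigr)^s .
$$

*Proof.* A subscript $X$ will denote restriction to permutations with support exactly $X$. Then $\phi=\sum_{|X|=s}\phi_X$, and $\|\phi_X\|^2=\|\phi\|^2/\binom ns$. The piece $(\phi_X*\phi_Y)_Z$ vanishes unless $X\triangle Y\subseteq Z\subseteq X\cup Y$. For such a triple, put

$$
U=(X\cap Y)\setminus Z,\qquad i=|X\setminus Y|,\qquad \ell=|X\cap Y\cap Z|,\qquad v=|U|.
$$

Then $i+\ell+v=s$ and $t:=|Z|=2i+\ell$.

We first bound one piece. Let $a,b$ have supports $X,Y$. If $ab$ fixes $U$ pointwise, then $a^{-1}|_U$ and $b|_U$ are the same injection $\pi:U\to X\cap Y$. Let $\psi_\pi$ be the restriction of $\phi_X$ to $\{a:a^{-1}|_U=\pi\}$. Let $\psi'_\pi$ be the restriction of $\phi_Y$ to $\{b:b|_U=\pi\}$.

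Suppose $ab=a'b'$ are two such factorizations with the same $\pi$. Then $a'^{-1}a=b'b^{-1}$ is supported in $X\cap Y$ and fixes $\pi(U)$ pointwise. So, for given $\pi$, each permutation has at most $\ell!$ such factorizations. Two applications of Cauchy–Schwarz give

$$
\|(\phi_X*\phi_Y)_Z\|\le\sum_\pi\|\psi_\pi*\psi'_\pi\|
\le\sqrt{\ell!}\sum_\pi\|\psi_\pi\|\,\|\psi'_\pi\|
\le\sqrt{\ell!}\,\|\phi\|^2\Big/\binom ns .
$$

Now fix a type $(i,\ell,v)$ that occurs. Each $Z$ of size $t$ arises from $\frac{t!}{i!^2\ell!}\binom{n-t}v$ pairs $(X,Y)$, and pieces with different $Z$ are orthogonal. Write $(n)_j=n(n-1)\cdots(n-j+1)$. The sum of all pieces of this type has squared norm at most $\|\phi\|^4$ times

$$
\binom nt\left[\frac{t!}{i!^2\,\ell!}\binom{n-t}v\right]^2\frac{\ell!}{\binom ns^2}
=\frac{t!}{i!^2\,\ell!}\left(\frac{s!}{i!\,\ell!\,v!}\right)^2\ell!^2\,\frac{(n-s)_i\,(n-t)_v}{(n)_s}.
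$$

The multinomial factors on the right contribute at most $3^t9^s\le81^s$. The last fraction is at most $1/(n)_\ell$, because

$$
(n)_s=(n)_\ell\,(n-\ell)_i\,(n-\ell-i)_v .
$$

Finally, $\ell!^2/(n)_\ell\le(\ell^2/n)^\ell\le(1+s/\sqrt n)^{2s}$.

So each type contributes norm at most $9^s(1+s/\sqrt n)^s\|\phi\|^2$. There are at most $\binom{s+2}2\le3^s$ types. ∎

### 6.3. Proof of Theorem 2

Let $\phi$ be the restriction of $\chi^\lambda$ to permutations moving exactly $s$ points. By Schur's lemma, $\sum_\sigma\phi(\sigma)\sigma$ acts on the representation $\lambda$ as the scalar $\|\phi\|^2/f^\lambda$. Take the trace of its square, then apply Cauchy–Schwarz and the Lemma:

$$
\frac{\|\phi\|^4}{f^\lambda}=\sum_\sigma(\phi*\phi)(\sigma)\chi^\lambda(\sigma)\le\sqrt{n!}\,K_s\|\phi\|^2 .
$$

Under the measure of §3, the event $s(\sigma)=s$ therefore has probability $\|\phi\|^2/n!\le K_sF_\lambda$.

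Put $T=(2\delta+1)/\eta$. By (7),

$$
C^2\le F_\lambda\sum_{s\le T}K_s+e^{-\eta T}
\le2F_\lambda\bigl(27(1+T/\sqrt n)\bigr)^T+\frac{C^2}2 .
$$

Hence

$$
\log(1/F_\lambda)\le2\delta+\log4+T\log\bigl(27(1+T/\sqrt n)\bigr).
$$

By (3), $\log\bigl(1/(F_\mu F_\nu)\bigr)\le\delta+\log(1/F_\lambda)$. The theorem follows. ∎

**Corollary.** *Let $\lambda\vdash n$, $\mu$ and $\nu$ maximize $c^\lambda_{\mu\nu}$ over all partitions and all $k$. Then $\lambda,\mu,\nu$ are Plancherel. Moreover, there is $a>0$ such that $c^\lambda_{\mu\nu}\le2^{n/2}e^{-a\sqrt n}$ for all sufficiently large $n$, as conjectured in* [PPY, §7.6].

*Proof.* By Theorem 1(b),

$$
2^{n/2}e^{-O(\sqrt n)}\le c^\lambda_{\mu\nu}\le\binom nk^{1/2}\le 2^{n/2}.
$$

So $k/n\to\frac12$ and $\delta=O(\sqrt n)$. Theorem 2 gives the first claim.

Vershik and Kerov [VK] proved that $\max_{\lambda\vdash n}F_\lambda\le e^{-b\sqrt n}$ for some $b>0$ and all sufficiently large $n$. Theorem 2 then gives $b\sqrt n=O(1+\delta)$. Hence $\delta\ge a\sqrt n$ for some $a>0$ and all sufficiently large $n$. ∎
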